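\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\OI}{\textnormal{OI}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\syz}{Syz}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\title[The Buchberger and Schreyer theorems for OI-modules]{A short proof of the Buchberger and Schreyer theorems for OI-modules}
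\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a submodule of a free OI-module of finite rank over a Noetherian polynomial OI-algebra. Morrow and Nagel showed how to compute a finite Gr\"obner basis for it and for its module of syzygies. We give a short proof from first principles. Their versions of Buchberger's Criterion and Schreyer's Theorem, as well as their stabilization result, come out of one cycle of four implications. Neither the classical criterion nor the Noetherianity of free OI-modules is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems underlie most computations with modules over a polynomial ring. Buchberger's Criterion recognizes a Gr\"obner basis, and Schreyer's Theorem describes its syzygies (see \cite[Chapter 15]{Eis}). Both have counterparts for OI-modules, where a single finite computation handles an infinite sequence of modules over rings with more and more variables. The purpose of this note is to prove these counterparts by one short argument.

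Gr\"obner bases up to symmetry were first studied for ideals in infinitely many variables (see, e.g., \cite{BD,C,HKL,HS}, and \cite{GL} for more recent work). Sam and Snowden \cite{SS} treated OI-modules over a fixed ring. Nagel and R\"omer \cite{NR} let the ring vary and proved that finite Gr\"obner bases exist. Morrow and Nagel \cite{MN} then showed that such bases can be computed. They also established OI-versions of the two classical theorems and a test for stabilization.

The equivariant criteria in \cite{BD,HKL,MN} are obtained by applying the classical criterion to the orbits of the generators. In \cite{MN} this involves transporting least common multiples, S-polynomials and remainders along OI-morphisms. Termination of the algorithm is deduced from the Noetherianity theorem of \cite{NR}, and Schreyer's Theorem receives a separate proof.

We avoid the reduction to the classical case. Given generators of a module $\Mb$, let $\phi\colon\Gb\to\Mb$ be the corresponding map from a free module. Call a monomial of $\Gb$ \emph{redundant} if its image has the same leading monomial as the image of a smaller one. Leading terms can cancel in $\phi(h)$ only if the leading monomial of $h$ is redundant (Lemma~\ref{lem:cancel}). Applied to a syzygy, this observation gives Schreyer's Theorem. Applied to a least preimage of an element of $\Mb$, it gives Buchberger's Criterion. The stabilization test is one more link in the same cycle of implications, and it comes with a slightly better bound (see Theorem~\ref{thm:main}). In Section~\ref{sec:algorithm} we deduce that finite Gr\"obner bases exist and can be computed (Theorem~\ref{thm:compute}). The finiteness needed for this is Higman's Lemma, whose proof we include. Thus Sections~\ref{sec:prelim}--\ref{sec:algorithm} depend on no cited result. Section~\ref{sec:resolution} recovers the application to free resolutions.

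The theorems are those of \cite{MN}, and the ingredients of our argument have precedents. The closest is the joint proof of the two classical theorems by Berkesch and Schreyer \cite[Theorem 1.5 and Corollary 1.11]{BS}, from which we take the idea of deducing the criterion from the leading monomials of syzygies. They use a division theorem with uniquely determined quotients, first for the generators and then for the syzygies. We only cancel leading terms, and we replace the second division by the choice of a least preimage. That choice is familiar from textbook proofs of the criterion and from the theory of signatures \cite{EF}. For ordinary polynomial rings, a form of the equivalence of (a) and (d) in Theorem~\ref{thm:main} appears in \cite{K}. Pairs with equal leading monomials are used in \cite[Section 3.1]{HKL}. The deletion of unused columns in Lemma~\ref{lem:ties} is the idea behind the interlacings there and behind \cite[Lemma 3.10]{MN}, and our last step for syzygies is the one in \cite[Theorem 4.6]{MN}.

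\section{Preliminaries}\label{sec:prelim}

We need only free OI-modules and their submodules, so we describe these directly. The general theory is in \cite{NR}.

Fix a field $K$ and an integer $c\ge1$. For $m,n\in\N=\{0,1,\dots\}$, put $[n]=\{1,\dots,n\}$ and let $\Hom(m,n)$ be the set of strictly increasing maps $[m]\to[n]$. The OI-algebra $\Pb=(\mathbf{X}^{\OI,1})^{\otimes c}$ consists of the rings
\[
\Pb_n=K[x_{l,j} : l\in[c],\ j\in[n]]
\]
and the $K$-algebra maps $\rho_*\colon x_{l,j}\mapsto x_{l,\rho(j)}$ for $\rho\in\Hom(m,n)$. We call $j$ the \emph{column} of $x_{l,j}$.

\begin{defn}
The \emph{free module} $\Fb=\bigoplus_k\Fb^{\OI,d_k}$ consists of the free $\Pb_n$-modules $\Fb_n$ on the symbols $e_{\pi,k}$, where $\pi\in\Hom(d_k,n)$, and the additive maps given by $\rho_*(ae_{\pi,k})=\rho_*(a)e_{\rho\pi,k}$. Its \emph{basis elements} are the $e_{\mathrm{id},k}$, and their number is its \emph{rank}. A \emph{submodule} $\Mb$ is a sequence of submodules $\Mb_n\subseteq\Fb_n$ preserved by all $\rho_*$. A \emph{morphism} is a sequence of $\Pb_n$-linear maps commuting with all $\rho_*$.
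\end{defn}

An element $f\in\Fb_n$ has \emph{width} $w(f)=n$, and elements of different widths are regarded as distinct. We write $\la B\ra$ for the smallest submodule containing a set $B$ of elements. The \emph{monomials} of $\Fb$ are the elements $ae_{\pi,k}$ with $a$ a monomial.

It is convenient to treat multiplication and the OI-action together. A \emph{monomial operator} is a map
\[
\theta\colon f\mapsto a\rho_*(f),\qquad \rho\in\Hom(m,n),\quad a\in\Pb_n\text{ a monomial}.
\]
It acts injectively on the width $m$ part of any free module, sends monomials to monomials, and commutes with morphisms. A monomial $u$ \emph{OI-divides} $v$ if $v=\theta u$ for some $\theta$.

\begin{defn}
A \emph{monomial order} is a total order on the monomials of $\Fb$ such that $u\le\theta u$, and such that $u<v$ implies $\theta u<\theta v$, whenever these expressions are defined.
\end{defn}

The largest monomial occurring in $f\ne0$ is denoted $\lm(f)$, and $f$ is \emph{monic} if this monomial has coefficient $1$. We let $\lm(0)=0$ be smaller than every monomial. Clearly $\lm(\theta f)=\theta\lm(f)$. For a set $E$ of elements, put $\lm(E)=\{\lm(f):0\neq f\in E\}$.

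\begin{defn}
A subset $B$ of a submodule $\Mb$ is a \emph{Gr\"obner basis of $\Mb$ in width $n$} if every element of $\lm(\Mb_n)$ is OI-divisible by an element of $\lm(B)$. It is a \emph{Gr\"obner basis of $\Mb$} if this holds for all $n$.
\end{defn}

The first condition says precisely that the elements $\rho_*(b)$ of width $n$, with $b\in B$, form an ordinary Gr\"obner basis of $\Mb_n$.

From now on $\Fb\neq0$ has finite rank and carries a monomial order $<$, and $d=\min_k d_k$. The next statement, which appears in \cite{NR}, is a form of Higman's Lemma \cite{H}. We prove it by the argument of Nash-Williams \cite{NW}.

\begin{lem}\label{lem:higman}
In any infinite sequence of monomials of $\Fb$, some term OI-divides a later one. In particular, $<$ is a well-order.
\end{lem}

\begin{proof}
We may assume that all terms lie in one summand $\Fb^{\OI,d_k}$. Encode $ae_{\pi,k}\in\Fb_n$ as a word of length $n$ with letters in $\N^{c+1}$. The $j$th letter lists the exponents of $x_{1,j},\dots,x_{c,j}$ in $a$, followed by $1$ if $j\in\im\pi$ and by $0$ otherwise. For words $A,A'$, write $A\sqsubseteq A'$ if there is a strictly increasing $\rho$ with $A(j)\le A'(\rho(j))$ coordinatewise for all $j$. For the words of $ae_{\pi,k}$ and $a'e_{\pi',k}$, this gives $\rho_*(a)\mid a'$ and $\im\rho\pi\subseteq\im\pi'$, whence $\rho\pi=\pi'$. So it suffices to rule out an infinite sequence of words that is \emph{bad}, meaning that $A_p\not\sqsubseteq A_q$ for all $p<q$.

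If there is one, choose $A_1,A_2,\dots$ in turn, each as short as possible subject to $A_1,\dots,A_p$ beginning a bad sequence. The result is bad, so no $A_p$ is empty. Every sequence in $\N$ has a weakly increasing subsequence. Using this $c+1$ times, we find $p_1<p_2<\cdots$ along which the last letters weakly increase. Delete these letters to get words $A'_{p_i}$. Then
\[
A_1,\dots,A_{p_1-1},A'_{p_1},A'_{p_2},\dots
\]
is bad, since $A_p\sqsubseteq A'_{p_j}$ implies $A_p\sqsubseteq A_{p_j}$, and $A'_{p_i}\sqsubseteq A'_{p_j}$ with $i<j$ implies $A_{p_i}\sqsubseteq A_{p_j}$. This contradicts the choice of $A_{p_1}$.
\end{proof}

\section{Ties and the OI-Buchberger--Schreyer Theorem}\label{sec:main}

Let $B=(b_i)_{i\in I}$ be a family of monic elements of $\Fb$, and put $\Mb=\la B\ra$. If $B$ is finite, we take $I=[t]$. Otherwise we give $I$ the reverse of a well-order.

Let $\Gb=\bigoplus_{i\in I}\Fb^{\OI,w(b_i)}$, with symbols $\epsilon_{\sigma,i}$. The morphism
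\[
\phi\colon\Gb\to\Fb,\qquad \epsilon_{\sigma,i}\mapsto\sigma_*(b_i),
\]
has image $\Mb$. Its kernel is the \emph{module of syzygies} $\syz(B)$. For a monomial $\mu=a\epsilon_{\sigma,i}$ of $\Gb$, set
\[
\lambda(\mu)=\lm(\phi(\mu))=a\,\sigma_*(\lm(b_i)).
\]
The map $\lambda$ commutes with monomial operators. Its image consists of the monomials that are OI-divisible by an element of $\lm(B)$. Hence $B$ is a Gr\"obner basis of $\Mb$ if and only if $\lm(\Mb)\subseteq\im\lambda$.

We order the monomials of $\Gb$ following Schreyer, with the conventions of \cite[Definition 4.2]{MN}.

\begin{defn}
For monomials $\mu=a\epsilon_{\sigma,i}$ and $\nu=a'\epsilon_{\tau,j}$, put $\mu>_B\nu$ if $\lambda(\mu)>\lambda(\nu)$, or if $\lambda(\mu)=\lambda(\nu)$ and $(i,\sigma(1),\sigma(2),\dots)$ lexicographically precedes $(j,\tau(1),\tau(2),\dots)$.
\end{defn}

This order is total, since $\lambda(\mu)$, $i$ and $\sigma$ determine $\mu$. It is a monomial order, since a monomial operator preserves both comparisons and, unless it is the identity, raises $\lambda$. It is a well-order, since minimizing $\lambda$ and then maximizing $i$ leaves finitely many candidates. Leading monomials in $\Gb$ refer to $<_B$.

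\begin{defn}
A \emph{division} of $f\in\Fb_n$ by $B$, with \emph{remainder} $r$, is an expression $f=\phi(q)+r$ such that $\lm(r)\notin\im\lambda$ and $\lambda(\kappa)\le\lm(f)$ for every monomial $\kappa$ of $q$.
\end{defn}

To find one, start with $r=f$. As long as $\lm(r)$ equals some $\lambda(\kappa)$, cancel it by subtracting a scalar multiple of $\phi(\kappa)$. This stops because $<$ is a well-order. In particular, a Gr\"obner basis of a submodule generates that submodule, since all its elements leave remainder zero.

\begin{defn}
A \emph{tie} is a pair $(\mu,\nu)$ of monomials of $\Gb$ with $\mu>_B\nu$ and $\lambda(\mu)=\lambda(\nu)$. A monomial is \emph{redundant} if it is the first entry of a tie. A tie $(\mu,\nu)=(a\epsilon_{\sigma,i},a'\epsilon_{\tau,j})$ of width $m$ is \emph{critical} if
\[
\gcd(a,a')=1\quad\text{and}\quad\im\sigma\cup\im\tau=[m].
\]
In this case we call $\phi(\mu-\nu)$ its \emph{S-polynomial}.
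\end{defn}

The proof of the theorem rests on the following two observations.

\begin{lem}\label{lem:cancel}
If $0\ne h\in\Gb$ and $\mu=\lm(h)$ is not redundant, then $\lm(\phi(h))=\lambda(\mu)$. In particular, $\phi(h)\ne0$.
\end{lem}

\begin{proof}
Every other monomial $\nu$ of $h$ satisfies $\lambda(\nu)<\lambda(\mu)$.
\end{proof}

\begin{lem}\label{lem:ties}
Every tie is the image of a critical tie under a monomial operator. A critical tie $(a\epsilon_{\sigma,i},a'\epsilon_{\tau,j})$ is determined by $(\sigma,i,\tau,j)$ and has width at most $w(b_i)+w(b_j)-d$. Hence a finite family $B$ has finitely many critical ties.
\end{lem}

\begin{proof}
Consider a tie $(a\epsilon_{\sigma,i},a'\epsilon_{\tau,j})$, so that
\begin{equation}\label{eq:tie}
a\,\sigma_*(\lm(b_i))=a'\,\tau_*(\lm(b_j)).
\end{equation}
Monomial operators preserve strict inequalities and commute with $\lambda$, so a pair whose image is a tie is itself a tie. We may therefore cancel $\gcd(a,a')$. By \eqref{eq:tie}, every variable of $a$ then occurs in $\tau_*(\lm(b_j))$, and every variable of $a'$ occurs in $\sigma_*(\lm(b_i))$. Thus the tie involves only columns in $L=\im\sigma\cup\im\tau$. It is the image of a critical tie under $\rho_*$, where $\rho$ lists $L$ in increasing order.

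Equation \eqref{eq:tie} has at most one solution in coprime monomials $a,a'$. If its two sides are multiples of $e_{\pi,k}$, then $\im\pi\subseteq\im\sigma\cap\im\tau$, and so $|L|\le w(b_i)+w(b_j)-d_k$.
\end{proof}

\begin{thm}[OI-Buchberger--Schreyer Theorem]\label{thm:main}
Let $W\le\infty$ be the supremum of the widths of the $b_i$. The following are equivalent:
\begin{enumerate}
\item[(a)] $B$ is a Gr\"obner basis of $\Mb$.
\item[(b)] $B$ is a Gr\"obner basis of $\Mb$ in every width $m\le 2W-d$.
\item[(c)] The S-polynomial of every critical tie has a division by $B$ with remainder zero.
\item[(d)] Every redundant monomial is the leading monomial of a syzygy.
\end{enumerate}
Suppose these hold, and choose any division $\phi(\mu-\nu)=\phi(q_{\mu,\nu})$ for each critical tie $(\mu,\nu)$. Then the elements
\[
s_{\mu,\nu}=\mu-\nu-q_{\mu,\nu}
\]
form a Gr\"obner basis of $\syz(B)$ with respect to $<_B$. It is finite if $B$ is.
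\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) holds by definition.

(b)$\Rightarrow$(c). By Lemma~\ref{lem:ties}, any remainder $r$ of an S-polynomial lies in some $\Mb_m$ with $m\le2W-d$. Since $\lm(r)\notin\im\lambda$, we get $r=0$.

(c)$\Rightarrow$(d). Form the syzygies $s_{\mu,\nu}$. The leading terms of $\phi(\mu)$ and $\phi(\nu)$ agree, so every monomial $\kappa$ of $q_{\mu,\nu}$ satisfies $\lambda(\kappa)\le\lm(\phi(\mu-\nu))<\lambda(\mu)$. Hence $\lm(s_{\mu,\nu})=\mu$. By Lemma~\ref{lem:ties}, every redundant monomial has the form
\begin{equation}\label{eq:redundant}
\theta\mu=\theta\lm(s_{\mu,\nu})=\lm(\theta s_{\mu,\nu}).
\end{equation}

(d)$\Rightarrow$(a). Given $0\ne f\in\Mb$, choose $h\in\phi^{-1}(f)$ with $\lm(h)$ least. If $\lm(h)$ were redundant, we could lower it by subtracting a syzygy. So it is not, and Lemma~\ref{lem:cancel} gives $\lm(f)\in\im\lambda$.

Finally, the leading monomial of a nonzero syzygy is redundant by Lemma~\ref{lem:cancel}. By \eqref{eq:redundant}, it is OI-divisible by some $\lm(s_{\mu,\nu})$. Finiteness is part of Lemma~\ref{lem:ties}.
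\end{proof}

\begin{rem}
We match Theorem~\ref{thm:main} with the statements in \cite{MN}. For coprime $a,a'$, the monomial in \eqref{eq:tie} is the least common multiple of $\lm(\sigma_*(b_i))$ and $\lm(\tau_*(b_j))$. So a critical tie yields the critical pair $(\sigma_*(b_i),\tau_*(b_j))$ of \cite{MN}, and $\phi(\mu-\nu)$ is the usual S-polynomial of this pair. Up to interchanging the entries, the only critical pairs not obtained in this way are those with $(\sigma,i)=(\tau,j)$ and those whose leading monomials involve different symbols $e_{\pi,k}$. Their S-polynomials and syzygies are zero. Moreover, discarding zero generators and rescaling the others does not affect (a), (b) or (c).

Thus (a)$\Leftrightarrow$(c) is the OI-version of Buchberger's Criterion \cite[Theorem 3.16]{MN}, for an arbitrary subset of $\Fb$. The equivalence (a)$\Leftrightarrow$(b) is the stabilization result \cite[Proposition 3.21]{MN}, with $2W-d$ in place of $2W$. The last assertion is the OI-version of Schreyer's Theorem \cite[Theorem 4.6]{MN}.
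\end{rem}

\section{Finiteness and the OI-Buchberger Algorithm}\label{sec:algorithm}

We now turn to computation. As usual, a submodule is specified by generators, and field operations and comparisons of monomials count as steps. For finite $B$, the critical ties can be listed by Lemma~\ref{lem:ties}. Divisions can be carried out because there are finitely many $\sigma_*(b_i)$ in each width. The following is \cite[Algorithm 3.17]{MN}, except that it skips the trivial pairs and records the syzygies.

\begin{algo}\label{algo}
The input is a finite subset $B$ of $\Fb$.
\begin{enumerate}
\item Discard the zero elements of $B$ and make the others monic.
\item Divide the S-polynomials of the critical ties by $B$. If a nonzero remainder appears, append it to $B$ and return to (1).
\item Otherwise, output $B$ and the syzygies $s_{\mu,\nu}$ given by these divisions.
\end{enumerate}
\end{algo}

\begin{thm}[{cf.\ \cite[Theorem 3.19]{MN}}]\label{thm:compute}
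Let $\Fb$ be a free $\Pb$-module of finite rank with any monomial order. Every submodule $\Mb$ of $\Fb$ has a finite Gr\"obner basis, and so is finitely generated. From any finite generating set, Algorithm~\ref{algo} computes in finitely many steps a finite Gr\"obner basis $B$ of $\Mb$ and a finite Gr\"obner basis of $\syz(B)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:higman}, one cannot go on forever appending to a list nonzero elements whose leading monomials are OI-divisible by no earlier leading monomial. Doing so with elements of $\Mb$ for as long as possible yields a finite Gr\"obner basis. The algorithm appends elements of $\Mb$ of exactly this kind, so it stops. At that point $B$ still generates $\Mb$ and satisfies Theorem~\ref{thm:main}(c).
\end{proof}

Condition (d) can be quicker to check than (c), because one syzygy may serve several critical ties.

\begin{ex}
Let $c=1$ and $\Fb=\Fb^{\OI,0}\oplus\Fb^{\OI,0}$. Write $x_j$ for $x_{1,j}$, and $e,e'$ for the two symbols in any width. Place the multiples of $e$ above those of $e'$, then compare widths, and then use the lexicographic order with $x_1<x_2<\cdots$.

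Take $b_1=x_1e+e'\in\Fb_1$, and index the symbols of $\Gb$ by the values of $\sigma$. The only critical tie is $(x_2\epsilon_1,x_1\epsilon_2)$, with S-polynomial
\[
b_2=(x_2-x_1)e'\in\Fb_2.
\]
So $\{b_1\}$ is a Gr\"obner basis of $\la b_1\ra$ in widths $0$ and $1$, but not in width $2=2W-d$.

Appending $b_2$ creates six more critical ties. Their first entries are $\epsilon_{13}$ and $x_3\epsilon_{12}$ (twice) in width $3$, and $x_4\epsilon_{12}$, $x_4\epsilon_{13}$ and $x_3\epsilon_{14}$ in width $4$. Hence every redundant monomial is OI-divisible by $x_2\epsilon_1$, $\epsilon_{13}$ or $x_3\epsilon_{12}$. These are the leading monomials of the syzygies
\begin{align*}
x_2\epsilon_1-x_1\epsilon_2-\epsilon_{12}&\in\Gb_2,\\
\epsilon_{13}-\epsilon_{23}-\epsilon_{12}&\in\Gb_3,\\
(x_3-x_2)\epsilon_{12}-(x_2-x_1)\epsilon_{23}&\in\Gb_3.
\end{align*}
By (d), $\{b_1,b_2\}$ is a Gr\"obner basis. By Lemma~\ref{lem:cancel}, the three syzygies form a Gr\"obner basis of its module of syzygies.
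\end{ex}

\section{Constructing Free Resolutions}\label{sec:resolution}

For completeness we derive the application in \cite[Section 5]{MN}, by the same route as there. Give every variable degree $1$. A graded resolution $\Fb^\bullet$ by free modules of finite rank is \emph{minimal} if each $\Fb^k$ has the least possible rank. Fieldsteel and Nagel \cite[Theorem 3.10]{FN} proved that this holds if and only if there are no basis elements $g\in\Fb^{k+1}$ and $g'\in\Fb^k$ of equal width such that $g'$ has a unit coefficient in $\partial g$, where $\partial$ is the differential. We use this characterization only for the second assertion below.

\begin{cor}
Given a finite generating set of a submodule $\Mb\subseteq\Fb$ and an integer $p\ge0$, one can compute the part
\[
\Fb^p\to\cdots\to\Fb^0\to\Mb\to0
\]
of a resolution by free modules of finite rank. If $\Fb$ is graded and the generators are homogeneous, one can compute this part of a graded minimal free resolution.
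\end{cor}

\begin{proof}
Compute a Gr\"obner basis $B$ of $\Mb$ by Algorithm~\ref{algo} and put $\Fb^0=\Gb$. The $s_{\mu,\nu}$ form a finite monic Gr\"obner basis of the kernel of $\Fb^0\to\Mb$, and comparisons in $<_B$ reduce to comparisons in $<$. Hence Theorem~\ref{thm:main} can be applied repeatedly. In the graded case, give $\epsilon_{\mathrm{id},i}$ the degree of $b_i$. Then $\lambda$ preserves degrees, and all elements produced are homogeneous.

To reach a minimal resolution, we cancel as in \cite[Lemma 3.5]{FN}. If $g\in\Fb^{k+1}$ and $g'\in\Fb^k$ are as above, then $\partial g$ can replace $g'$ in the basis of $\Fb^k$, because the identity is the only element of $\Hom(w(g'),w(g))$. Factoring out the exact subcomplex $0\to\la g\ra\to\la\partial g\ra\to0$ gives a free resolution in which two ranks have dropped. It creates no new unit coefficients in the other differentials. Exhausting these cancellations for $k=0,1,2,\dots$ in turn therefore gives a minimal resolution. Those with $k>p$ leave $\Fb^p\to\cdots\to\Fb^0$ unchanged. Those with $k\le p$ are finite in number and require the resolution only up to $\Fb^{p+1}$.
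\end{proof}

\end{document}
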